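\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varrho}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Long Time Solutions for the Benney-Roskes System in Weighted Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence on the time scale $1/\e$, and convergence to the
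Davey-Stewartson system, for the Benney-Roskes system of gravity water
waves. The data may be large, and the envelope is taken in a Sobolev space
with a weight of any order greater than $1/2$. With a weight of order $1/2$
or less the uniform bounds fail, even for small data.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial value problem (IVP) for the Benney-Roskes
system
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
i(\partial_\tau+c\,\partial_1)\psi+\e L\psi
 =\e(\alpha\zeta+\beta\partial_1\phi+\kappa|\psi|^2)\psi,\\
\partial_\tau\zeta+\Delta\phi+\beta\partial_1|\psi|^2=0,\\
\partial_\tau\phi+\zeta+\alpha|\psi|^2=0,\\
(\psi,\zeta,\phi)|_{\tau=0}=(u_0,\zeta_0,\phi_0),\qquad x=(x_1,x')\in\R^d,
\end{array}\right.
\end{equation}
where $d=2$ or $3$, $\psi$ is complex, $\zeta$ and $\phi$ are real, and
$L=a_1\partial_1^2+a_2\Delta_{x'}$. The constants are real, with
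$a_1a_2\ne0$, $\alpha>0$ and $|c|<1$, and $\e>0$ is small. Benney and
Roskes \cite{BR} derived the system for a packet of water waves of steepness
$\e$. There $\psi$ is the envelope, $c$ is the group velocity in units of
the long wave speed, and $\zeta,\phi$ describe the mean flow. Zakharov and
Rubenchik \cite{ZR} obtained it as a general model for short waves coupled
to acoustic ones. For gravity waves in any finite depth one has, after
rescaling,
\begin{equation}\label{gravity}
d=2,\qquad 0<c<1,\qquad \alpha,\beta>0,\qquad a_1<0<a_2;
\end{equation}
see \cite[Chapter 8]{La}. The envelope changes shape only at times
$\tau\sim1/\e$, so the model is useful only if its solutions last that long.

Ponce and Saut \cite{PS} proved local well-posedness for \eqref{ivp} by
means of the local smoothing effect. Their argument gives an existence time
of order $1$. For the Zakharov system the analogous singular limit was
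treated by Schochet and Weinstein \cite{SW}, Ozawa and Tsutsumi \cite{OT},
Kenig, Ponce and Vega \cite{KPV}, and Masmoudi and Nakanishi \cite{MN}.
The energy method of \cite{SW} was adapted to \eqref{ivp} by Obrecht
\cite{Ob} and by Luong, Mauser and Saut \cite{LMS}. It requires $L$ to be
elliptic, which \eqref{gravity} excludes. The problem of reaching times of
order $1/\e$ is raised in \cite{LMS}, and to our knowledge it has remained
open for gravity waves. We solve it here.

We first rewrite the system. Put $\la=1/\e$, $t=\e\tau$, $D=-i\nabla$ and
$\mathbf e=(1,0)\in\R^d$, and let $u(t,x)$ and $N(t,x)$ be the values of
$\psi$ and $\zeta+i|D|\phi$ at $(\tau,x+c\tau\mathbf e)$. With
\[
Q(\xi)=a_1\xi_1^2+a_2|\xi'|^2,\qquad \om(\xi)=|\xi|-c\,\xi_1,\qquad
m(\xi)=\alpha+\beta\xi_1/|\xi|,
\]
and with the same letters for the Fourier multipliers, \eqref{ivp} becomes
\begin{equation}\label{sys}
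\left\{\begin{array}{l}
i\partial_tu=Qu+Vu,\qquad V=\re(mN)+\kappa|u|^2,\\
i\partial_tN=\la\om N+\la|D|m|u|^2.
\end{array}\right.
\end{equation}
Its formal limit as $\la\to\infty$ is the Davey-Stewartson system
\cite{DS,GS}
\begin{equation}\label{ds}
i\partial_tU=QU+(\mathcal K|U|^2)U,\qquad
\mathcal K(\xi)=\kappa-\alpha^2
-\frac{(\beta+\alpha c)^2\xi_1^2}{|\xi|^2-c^2\xi_1^2}.
\end{equation}

The difficulty depends on the sign of $Q$. If $Q$ takes negative values,
the function
\begin{equation}\label{res}
Q(-\xi)+\la\om(\xi)
\end{equation}
vanishes on a hypersurface lying at frequencies $|\xi|\gtrsim\la$. The low
frequency part of $u$ can then give up energy to a Schr\"odinger wave of
frequency $-\xi$ and an acoustic wave of frequency $\xi$, and both grow at a
rate of order $\la$. Resonances of this kind are a known obstacle to
envelope approximations \cite{Sc,LT}.

Our starting point is an idea that Colliander, Kenig and Staffilani
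\cite{CKS} introduced for the KP-I equation (see also the corrected and
stronger version \cite{CIKS}). A resonant set is thin, and a spatial weight
keeps the Fourier transform of a low frequency factor from concentrating on
it. In the present problem it works as follows. At $|\xi|\sim\la$ the
coupling has strength $\la$, and the detuning is below $\la\delta$ only when
the frequency of the envelope lies in a slab of width about $\delta$. An
envelope in $H^s$ can carry an amplitude of order $\delta^{1/2}$ in that
slab, and then the coupling wins. A weight of order greater than $1/2$
lowers the amplitude to $O(\delta)$. Coupling and detuning now balance
exactly, which by itself could only give a result for small data. To reach
large data we use a second fact: by Euler's identity for $Q$ and $\om$, two
waves in resonance never travel in opposite directions. They leave the
envelope after a finite amplification, with no feedback.

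\begin{definition}
For $0\le\theta\le1$ and integers $k,s\ge4$ let
\[
\|u\|_{\Sigma^k_\theta}=\|u\|_{H^k}+\|\jb x^\theta u\|_{H^{k-2}},\qquad
\|N\|_{Y^s_\e}=\|N\|_{H^{s-2}}+\e^{1/2}\|N\|_{H^{s-1/2}}.
\]
\end{definition}

The data are always taken in $H^s\times H^{s-1/2}\times H^{s+1/2}$, and
$N_0=\zeta_0+i|D|\phi_0$.

\begin{theorem}\label{main}
There is an integer $s_0$ with the following property. Let $s\ge s_0$,
$\frac12<\theta\le1$ and $R,T>0$. Then there are $\e_0,C>0$, depending only
on $s,\theta,R,T$ and the coefficients, such that if $\e\le\e_0$, if
$\|N_0\|_{Y^s_\e}\le R$, and if the solution of \eqref{ds} with $U(0)=u_0$
satisfies $\|U(t)\|_{\Sigma^s_\theta}\le R$ on $[0,T]$, then the solution of
\eqref{ivp} exists for $0\le\tau\le T/\e$. Moreover, for $0\le t\le T$,
\begin{equation}\label{mainbounds}
\|u(t)\|_{\Sigma^s_\theta}+\|N(t)\|_{Y^s_\e}\le C,\qquad
\|u(t)-U(t)\|_{\Sigma^{s-4}_\theta}\le C\e^{1/5}.
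\end{equation}
\end{theorem}

\begin{remark}\label{dslocal}
The system \eqref{ds} is locally solvable in $\Sigma^s_\theta$ by
contraction; see Section 2. So for every bounded set of $u_0$ in
$\Sigma^s_\theta$ the hypothesis on $U$ holds for some $R$ and some $T>0$.
The data need not be small or well prepared, and $N_0$ carries no weight.
\end{remark}

The condition on the weight is sharp, in particular under \eqref{gravity}.

\begin{theorem}\label{sharp}
Assume $a_1<0$ and $\alpha+\beta\ne0$, and let $s\ge s_0$. For any
$\eta,R>0$ there is $\tau_*>0$ such that, for every small $\e$, some
$u_0\in C_c^\infty$ with $\|u_0\|_{\Sigma^s_{1/2}}\le\eta$ produces, with
$\zeta_0=\phi_0=0$, a solution of \eqref{ivp} on $[0,\tau_*]$ for which
$\|\psi(\tau_*)\|_{H^s}\ge R$.
\end{theorem}

\begin{remark}
Thus no method can bound $\psi$ in $H^s$, uniformly in $\e$, in terms of
unweighted $H^s$ norms of the data. Theorem \ref{sharp} asserts loss of
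bounds and not blow-up. We have not optimized $s_0$, we do not treat
$|c|\ge1$, and we do not compare \eqref{ivp} with the water wave equations.
\end{remark}

Several tools are borrowed. The use of local smoothing for both flows,
uniformly in the sound speed, goes back to \cite{KPV}. Exponential weights
as a way to handle large coefficients come from Doi \cite{Do} and
\cite{KPV98}. Integrability along lines is the condition of Mizohata
\cite{Mi}, and summability in place of pointwise decay is used in
\cite{MMT}. Nonresonant terms are removed by normal forms \cite{Sh}, as was
done for the Zakharov system in \cite{HPS}. That a three wave instability
depends on the relative directions of the waves is well known in plasma
physics \cite{KRB}.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\R^d)$. Section 2 collects the linear estimates and constructs the
weights. Section 3 contains the estimate for the coupling terms, Theorem
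\ref{coupled}, and ends with the example behind Theorem \ref{sharp}. Both
theorems are proved in Section 4.

\section{The Linear Estimates}

For fixed $\e$ we rely on the local theory of Ponce and Saut.

\begin{proposition}[\cite{PS}]\label{local}
Let $s>d/2$ and fix $\e$. The IVP \eqref{ivp} is locally well-posed in
$H^s\times H^{s-1/2}\times H^{s+1/2}$, on a time interval whose length is
bounded below in terms of $\e$ and the norm of the data.
\end{proposition}

The third equation of \eqref{ivp} controls $\|\phi\|$. So a solution
continues as long as $\|u\|_{H^s}+\|N\|_{H^{s-1/2}}$ stays bounded.

The commutator $[\jb x^\theta,Q]$ is a first order operator with bounded
smooth coefficients. Hence $e^{-itQ}$ has norm $O(1+|t|)$ on
$\Sigma^k_\theta$. Multiplication by a function in $H^k$ or $W^{k,\infty}$
is bounded on $\Sigma^k_\theta$, which gives Remark \ref{dslocal}. For
solutions of \eqref{sys} we also get
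\begin{equation}\label{weighted}
\|\jb x^\theta u(t)\|_{H^{s-2}}\le\|\jb x^\theta u_0\|_{H^{s-2}}
+C\int_0^t\big(\|u\|_{H^s}+\|V\|_{H^{s-2}}\|\jb x^\theta u\|_{H^{s-2}}\big)dt'.
\end{equation}
Running this first with the bounded weights $\jb x^\theta\jb{x/n}^{-\theta}$
shows that $u$ is continuous with values in $\Sigma^s_\theta$ for as long as
it exists, if $u_0\in\Sigma^s_\theta$.

\begin{lemma}[acoustic estimates]\label{acoustic}
For a solution of \eqref{sys} let $\widetilde N=N+|D|m\om^{-1}|u|^2$, and for
$2\le k\le s-2$ let
\[
I_k(t)=\|N_0\|_{H^k}+\||u_0|^2\|_{H^k}+\int_0^t\|\bar u\,Qu\|_{H^k}\,dt'.
\]
Then $V=\re(m\widetilde N)+\mathcal K|u|^2$, and uniformly in $\la$
\[
\|N(t)\|_{H^k}\le CI_k(t),\qquad
\|m\widetilde N\|_{L^5([0,t];W^{k-2,\infty})}\le C\la^{-1/5}I_k(t).
\]
\end{lemma}

\begin{proof}
The formula for $V$ holds because $\kappa-\mathcal K$ is the even part of
$|\xi|m^2/\om$. The multiplier $|\xi|m/\om$ is bounded,
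$\partial_t|u|^2=2\im(\bar uQu)$, and
\[
i\partial_t\widetilde N=\la\om\widetilde N+i|D|m\om^{-1}\partial_t|u|^2.
\]
Duhamel's formula gives the first bound. For the second we also use the
Strichartz inequality $\|e^{-it|D|}f\|_{L^5_tL^\infty_x}\le C\|f\|_{H^2}$,
valid for $d=2,3$ \cite{GV}. The term $c\,\xi_1$ in $\om$ only translates,
and rescaling time gives the factor $\la^{-1/5}$.
\end{proof}

By a \emph{weight} we mean a smooth function $\fm>0$ on $\R^d$ with
$|\partial^\gamma\fm|\le C_\gamma\fm$ and
$\fm(x)\le C\jb{x-\tilde x}^{C}\fm(\tilde x)$. Products and real powers of
weights are weights. The next lemma plays the role of the weighted Sobolev
inequality in \cite{CKS}, stated in physical space. It is the only place
where $\theta>1/2$ is needed.

\begin{lemma}[weights]\label{weights}
Let $\theta>1/2$, $f>0$ and $\|\jb x^\theta f\|\le A$. For a unit vector $e$
set
\[
\vr=\jb{\cdot}^{-4}*f,\qquad
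h_e(y)=\int_\R\jb{y-\sigma}^{-3}\|f\|_{L^2(\{e\cdot x=\sigma\})}\,d\sigma.
\]
Then $\vr$ and $h_e(e\cdot x)$ are weights with absolute constants, and
\[
\vr(x)\le Ch_e(e\cdot x),\qquad \sup_\R h_e+\int_\R h_e\,dy\le C_\theta A.
\]
\end{lemma}

\begin{proof}
The weight properties are inherited from the kernels. The first inequality
is Cauchy-Schwarz on each hyperplane $e\cdot x=\sigma$, since
$4-\frac{d-1}2\ge3$. For the second, Cauchy-Schwarz in $\sigma$ gives
\[
\int_\R\|f\|_{L^2(\{e\cdot x=\sigma\})}\,d\sigma
\le\|\jb\sigma^{-\theta}\|_{L^2(\R)}\|\jb x^\theta f\|.\qedhere
\]
\end{proof}

We close the section with the symbolic calculus. For $K\ge1$ let
$\La=(K^2+|\xi|^2)^{1/2}$. Let $S^k(\fm)$ be the class of symbols with
\[
|\partial_x^\gamma\partial_\xi^{\gamma'}b(x,\xi)|
\le C_{\gamma\gamma'}\,\fm(x)\La^kK^{-|\gamma'|},
\]
and write $S^k=S^k(1)$. Note that $\La^k\in S^k$ and
$S^{k-1}(\fm)\subset K^{-1}S^k(\fm)$. After the substitution $\xi=K\xi''$
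these are the semiclassical classes with Planck constant $1/K$ and order
function $\fm(x)\jb{\xi''}^k$. The composition formula with Taylor
remainder and the $L^2$ boundedness theorem \cite[Chapter 4]{Zw} therefore
give the following.

\begin{lemma}[calculus]\label{calculus}
Uniformly in $K\ge1$:
\begin{enumerate}
\item if $b\in S^k(\fm)$ and $\fm'$ is a weight, then
$\|\fm'\fm^{-1}\La^{l-k}b(x,D)f\|\le C\|\fm'\La^lf\|$;
\item if $b_i\in S^{k_i}(\fm_i)$, then
$b_1(x,D)b_2(x,D)-(b_1b_2)(x,D)\in K^{-1}\Op S^{k_1+k_2}(\fm_1\fm_2)$;
\item if $H=H(\xi)$, $f=f(x)$, $\nabla H\in S^k$ and $\nabla f\in S^0(\fm)$,
then
\[
i[H(D),f]-\nabla f\cdot(\nabla H)(D)\in K^{-1}\Op S^k(\fm).
\]
\end{enumerate}
Each resulting operator bound involves only finitely many seminorms.
\end{lemma}

\section{The Bilinear Estimates}

The top order derivatives of a solution of \eqref{sys} satisfy
\begin{equation}\label{lin}
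\left\{\begin{array}{l}
i\partial_tv=Qv+p\,\re(mW)+F,\\
i\partial_tW=\la\om W+\la|D|m\,(\bar pv+p\bar v+G),
\end{array}\right.
\end{equation}
with $p=u$ and $G$ real. The two terms containing $p$ together lose a
derivative and a factor $\la$. The main step of the paper is that both
losses can be recovered, whatever the size of $p$.

\begin{theorem}\label{coupled}
There is an integer $r=r(d)$ with the following property. Let $\theta$, $A$
and $\vr$ be as in Lemma \ref{weights}, and assume that on $[0,T]\times\R^d$
\begin{equation}\label{pump}
|\partial_x^\gamma p|+|\partial_x^\gamma\partial_tp|\le A\vr,\qquad|\gamma|\le r.
\end{equation}
For a solution $(v,W)\in C([0,T];L^2\times H^{-1/2})$ of \eqref{lin} put
\begin{gather*}
\mathcal E=\|v\|^2+\la^{-1}\|W\|_{H^{-1/2}}^2,\qquad
\ell=\|v\|_{H^{-2}}+\|W\|_{H^{-2}},\\
\mathcal S=\|\vr^{1/2}v\|_{H^{1/2}}+\|\vr^{1/2}W\|_{H^{-1/2}}.
\end{gather*}
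There are $K$ and $C$, depending only on $A,\theta$ and the coefficients,
such that for $\la\ge K$ and $t\le T$
\begin{multline}\label{mainest}
\mathcal E(t)+\int_0^t\mathcal S^2dt'\le C\mathcal E(0)+C\ell(t)^2\\
+C\int_0^t\big(\mathcal E+\ell^2+\|F\|^2+\|\vr^{-1/2}G\|_{H^{1/2}}^2\big)dt'.
\end{multline}
\end{theorem}

The proof divides frequency space into regions. In each region $W$ can
resonate with only one of $v$ and $\bar v$, and the two waves of that pair
advance in a common direction. Fix a smooth function $\Pi_0$ on $[0,\infty)$
which vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$, and let
$\Pi(\xi)=\Pi_0(|\xi|/K)$.

\begin{lemma}[regions]\label{regions}
Let $1\le K\le\la$. There are finitely many real symbols
$\chi_j(\xi)\in S^0$ supported in $|\xi|\ge K$, signs $\iota_j$, unit
vectors $e_j$ and a constant $c_0>0$ such that:
\begin{enumerate}
\item $\sum_j\chi_j=\Pi$, and the sum of the $\chi_j$ with $\iota_j=-1$ is even;
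\item on the support of $\chi_j$ one has
$e_j\cdot\nabla(\iota_jQ)=\vartheta_j\La$ and
$e_j\cdot\nabla\om=\vartheta_j'$, where
$\vartheta_j(\xi),\vartheta_j'(\xi)\in S^0$ are at least $c_0$ on all of
$\R^d$;
\item $\chi_j/\Phi_j^\pm\in\la^{-1}S^{-1}$, where
$\Phi_j^\pm=\iota_jQ(\xi)+\la\om(\pm\xi)$.
\end{enumerate}
The number of regions, $c_0$ and all seminorms are independent of $K$ and
$\la$.
\end{lemma}

\begin{proof}
Let $\iota=\pm1$, $|\xi|=1$ and $\iota Q(\xi)\ge0$. The vectors
$\iota\nabla Q(\xi)$ and $\nabla\om(\xi)$ are nonzero, and
\[
\xi\cdot\iota\nabla Q=2\iota Q\ge0,\qquad \xi\cdot\nabla\om=\om\ge1-|c|>0.
\]
So they do not point in opposite directions, and the unit vector $e$
bisecting them has positive inner product with both. By compactness there
are $0<\delta\le(1-|c|)/2$ and finitely many open caps covering
$\{|\xi|=1,\ \iota Q\ge-\delta\}$, each with a unit vector $e$ for which
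$e\cdot\iota\nabla Q$ and $e\cdot\nabla\om$ have a positive lower bound on
the cap.

Take a smooth function $\Theta$ on $\R$ with $\Theta=0$ on $(-\infty,-1]$
and $\Theta(y)+\Theta(-y)=1$. Set
\[
\Theta_\iota(\xi)=\Theta\Big(\frac{\iota Q(\xi)}\delta
\Big(\frac1{|\xi|^2}+\frac1{\la|\xi|}\Big)\Big).
\]
These functions are even and their sum is $1$. For $|\xi|\ge K$, a
derivative of order $n\ge1$ of the argument is
$O(|\xi|^{-n}+\la^{-1}|\xi|^{1-n})=O(K^{-n})$. Thus
$\Pi\Theta_\iota\in S^0$. On its support
\begin{equation}\label{side}
\iota Q(\xi)\ge-\delta|\xi|\min(|\xi|,\la).
\end{equation}
Multiply $\Pi\Theta_\iota$ by a partition of unity in $\xi/|\xi|$
subordinate to the caps. This defines the $\chi_j$, and (1) holds. For (2),
let $\tilde\chi\in S^0$, $0\le\tilde\chi\le1$, equal $1$ on the support of
$\chi_j$ and be supported in the part $|\xi|\ge K/2$ of the cone over the
cap. Put
$\vartheta_j=\tilde\chi\,e_j\cdot\nabla(\iota_jQ)/\La+1-\tilde\chi$, and
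define $\vartheta_j'$ in the same way.

Finally, \eqref{side} gives $\Phi_j^\pm\ge\frac12(1-|c|)\la|\xi|$ on the
support of $\chi_j$. There we also have
$|\partial^\gamma\Phi_j^\pm|\le C_\gamma\la|\xi|K^{-|\gamma|}$ for
$|\gamma|\ge1$, because $\la\ge K$ and $|\xi|\ge K$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{coupled}]
We choose a large constant $M$ in Step 4, and then $K$. Constants written
$C$ may depend on $A$ and $M$ but not on $K$ or $\la$. Constants written
$C_K$ may also depend on $K$. By \eqref{pump}, $p$ and $\partial_tp$ belong
to $S^0(\vr)$ as far as $r$ derivatives are concerned. We take $r$ large
enough for the finitely many uses of Lemma \ref{calculus} below.

\medskip\noindent{\bf Step 1: reductions.}
Let $\pi=1-\Pi_0(|D|/K')$. Then $(\pi v,\pi W)$ solves \eqref{lin} with the
sources
\[
\pi F+[\pi,p]\re(mW),\qquad \pi G+2\re([\pi,\bar p]v).
\]
By Lemma \ref{calculus} with $K=1$, $[\pi,p]$ lies in
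$K'^{-1/2}\Op S^{-1/2}(\vr)$. So the two commutator terms tend to zero, as
$K'\to\infty$, in the norms that appear in \eqref{mainest}. By Fatou's lemma
we may therefore assume that $v$ and $W$ have bounded frequency support.
Then all the quantities below are finite.

Let $P=\Pi(2\xi)$ and $Z=\La^{-1/2}PW$. Since $Z$ has frequencies
$|\xi|\ge K/2$, we may multiply $m$ and $\om$ by $\Pi(4\xi)$ whenever they
act on $Z$ or on a function with such frequencies. With this convention
$m\in S^0$ and $\nabla\om\in S^0$. For a multiplier $b$ write
$b^-(\xi)=b(-\xi)$. For a function $f$ write $f_+=f$ and $f_-=\bar f$. Put
\begin{gather*}
\mu=Pm|\xi|/\La\in S^0,\qquad q=\bar pv+p\bar v+G,\\
n=\tfrac12\La^{1/2}(mZ+m^-\bar Z),\qquad F'=F+p\re(m(1-P)W),
\end{gather*}
where $F'$ contains the original $m$. For $\iota=\pm$ the system reads
\begin{equation}\label{lin2}
\begin{gathered}
i\partial_tv_\iota=\iota(Qv_\iota+p_\iota n+F'_\iota),\\
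i\partial_tZ=\la\om Z+\la\mu\La^{1/2}q,\qquad
i\partial_t\bar Z=-\la\om^-\bar Z-\la\mu^-\La^{1/2}q.
\end{gathered}
\end{equation}
We use the quantities
\begin{gather*}
E=\|v\|^2+\la^{-1}\|Z\|^2,\qquad S=\|\vr^{1/2}\La^{1/2}v\|+\|\vr^{1/2}Z\|,\\
\mathcal L=E^{1/2}+\ell+\|F\|+\|\vr^{-1/2}G\|_{H^{1/2}}.
\end{gather*}
Note that $\|F'\|+\|q\|\le C_K\mathcal L$.

\medskip\noindent{\bf Step 2: removal of the nonresonant terms.}
Fix a region of Lemma \ref{regions} and drop the index $j$. Define
\begin{equation}\label{nf}
y=\chi v_\iota+\frac\iota2\frac\chi{\Phi^-}\big(p_\iota\La^{1/2}m^-\bar Z\big),
\qquad
z=\chi Z+\frac{\la\chi\mu\La^{1/2}}{\Phi^+}\big(p_\iota v_{-\iota}\big).
\end{equation}
Both $y$ and $z$ have their frequencies in the support of $\chi$. By Lemma
\ref{regions}(3),
\[
y-\chi v_\iota\in\la^{-1}\Op S^{-1/2}(\vr)\bar Z,\qquad
z-\chi Z\in\Op S^{-1/2}(\vr)v_{-\iota}.
\]
Since $\la\ge K$, it follows that
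\begin{align}
\|y-\chi v_\iota\|+\la^{-1/2}\|z-\chi Z\|&\le CK^{-1}E^{1/2},\label{corr1}\\
\|\vr^{1/2}\La^{1/2}(y-\chi v_\iota)\|+\|\vr^{1/2}(z-\chi Z)\|&\le CK^{-1}S.
\label{corr2}
\end{align}
From \eqref{lin2} we compute
\begin{align*}
(i\partial_t-\iota Q)(p_\iota\La^{1/2}m^-\bar Z)
 &=-\Phi^-(p_\iota\La^{1/2}m^-\bar Z)+H_1,\\
(i\partial_t-\la\om)(p_\iota v_{-\iota})&=-\Phi^+(p_\iota v_{-\iota})+H_2,
\end{align*}
where
\begin{align*}
H_1&=(i\partial_tp_\iota+\la[\om^-,p_\iota])\La^{1/2}m^-\bar Z
 -\la p_\iota\La m^-\mu^-q,\\
H_2&=(i\partial_tp_\iota+\iota[Q,p_\iota])v_{-\iota}-\iota|p|^2n
 -\iota p_\iota F'_{-\iota}.
\end{align*}
The corrections in \eqref{nf} thus cancel the term with $\bar Z$ in the
equation for $\chi v_\iota$ and the term with $v_{-\iota}$ in the equation
for $\chi Z$. What remains is
\begin{equation}\label{raw}
\begin{aligned}
(i\partial_t-\iota Q)y&=\tfrac\iota2\chi(p_\iota\La^{1/2}mZ)+\iota\chi F'_\iota
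 +\tfrac\iota2\tfrac\chi{\Phi^-}H_1,\\
\la^{-1}(i\partial_t-\la\om)z&=\chi\mu\La^{1/2}(p_{-\iota}v_\iota+G)
 +\tfrac{\chi\mu\La^{1/2}}{\Phi^+}H_2.
\end{aligned}
\end{equation}

\medskip\noindent{\bf Step 3: the error terms.}
We claim that \eqref{raw} has the form
\begin{equation}\label{pair}
\begin{aligned}
(i\partial_t-\iota Q)y&=\tfrac\iota2\La^{1/2}(p_\iota mz)+f_1+\La^{1/2}f_2,\\
\la^{-1}(i\partial_t-\la\om)z&=p_{-\iota}\mu\La^{1/2}y+f_3,
\end{aligned}
\end{equation}
with
\begin{equation}\label{errors}
\|f_1\|\le C_K\mathcal L,\qquad
\|\vr^{-1/2}f_2\|+\|\vr^{-1/2}f_3\|\le CK^{-1}S+C_K\mathcal L.
\end{equation}
By Lemma \ref{calculus}, $[\om^-,p_\iota]\in\Op S^0(\vr)$ and
$[Q,p_\iota]\in\Op S^1(\vr)$. Hence
\begin{align*}
\tfrac\chi{\Phi^-}H_1&\in K^{-1}\La^{1/2}\Op S^0(\vr)\bar Z+\Op S^0(\vr)q,\\
\tfrac{\chi\mu\La^{1/2}}{\Phi^+}H_2&\in\la^{-1}\big(\Op S^{1/2}(\vr)v_{-\iota}
+\Op S^0(\vr)(Z,\bar Z)+\Op S^0(\vr)F'_{-\iota}\big).
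\end{align*}
In the first line the term with $\bar Z$ goes into $f_2$. The term with $q$
goes into $f_1$, as does $\iota\chi F'_\iota$. The second line and
$\chi\mu\La^{1/2}G$ go into $f_3$. For the main terms, Lemma
\ref{calculus}(2) gives
\begin{align*}
\chi(p_\iota\La^{1/2}mZ)-\La^{1/2}(p_\iota m\chi Z)
 &\in K^{-1}\La^{1/2}\Op S^0(\vr)Z,\\
\chi\mu\La^{1/2}(p_{-\iota}v_\iota)-p_{-\iota}\mu\La^{1/2}\chi v_\iota
 &\in K^{-1}\Op S^{1/2}(\vr)v_\iota,
\end{align*}
and \eqref{corr2} lets us replace $\chi Z$ by $z$ and $\chi v_\iota$ by $y$.
Each of these contributions obeys \eqref{errors}, by Lemma
\ref{calculus}(1) and the boundedness of $\vr$.

\medskip\noindent{\bf Step 4: the resonant pair.}
With $h_e$ from Lemma \ref{weights}, let
\[
w(x)=\exp\Big(-M\int_{-\infty}^{e\cdot x}h_e\Big),\qquad
g(x)=\big(h_e(e\cdot x)w(x)\big)^{1/2}.
\]
Then $e^{-C_\theta MA}\le w\le1$, the functions $w$ and $g$ are weights,
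$\nabla w=-Mg^2e$, and $\vr\le Cg^2$. We use the same $w$ for both waves.
Set
\[
E_j=(wy,y)+\la^{-1}(wz,z),\qquad
\mathcal D_j^2=\|g\La^{1/2}y\|^2+\|gz\|^2.
\]
By \eqref{pair},
\begin{align*}
\frac{dE_j}{dt}={}&(i[\iota Q,w]y,y)+(i[\om,w]z,z)\\
&+\im\big(\iota\La^{1/2}(p_\iota mz),wy\big)
 +2\im\big(p_{-\iota}\mu\La^{1/2}y,wz\big)\\
&+2\im(f_1+\La^{1/2}f_2,wy)+2\im(f_3,wz).
\end{align*}
Lemma \ref{regions}(2) and Lemma \ref{calculus} give
\begin{align*}
i[\iota Q,w]y&\in-M\La^{1/2}g\vartheta g\La^{1/2}y+K^{-1}\Op S^1(g^2)y,\\
i[\om,w]z&\in-Mg\vartheta'gz+K^{-1}\Op S^0(g^2)z.
\end{align*}
The multipliers $\vartheta$ and $\vartheta'$ are at least $c_0$. So the first
line of $dE_j/dt$ is at most $-(c_0M-CK^{-1})\mathcal D_j^2$.

For the second line, \eqref{pump} and Lemma \ref{weights} give
$|p|\le C_0g^2/w$, with $C_0$ independent of $M$. That line is therefore at
most
\[
C_0\|gmz\|\,\|gw^{-1}\La^{1/2}wy\|+2C_0\|g\mu\La^{1/2}y\|\,\|gz\|.
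\]
Commuting $g$ and $w$ with the multipliers, we get
\begin{gather*}
\|gmz\|\le(\sup|m|+CK^{-1})\|gz\|,\\
\|gw^{-1}\La^{1/2}wy\|\le(1+CK^{-1})\|g\La^{1/2}y\|,
\end{gather*}
and the bound for $m$ also holds for $\mu$. So the second line is at most
$(C_1+CK^{-1})\mathcal D_j^2$, where \emph{$C_1$ does not depend on $M$}.

The third line is at most
$C\|f_1\|\|y\|+C\mathcal D_j(\|\vr^{-1/2}f_2\|+\|\vr^{-1/2}f_3\|)$.
Now fix $M=(C_1+3)/c_0$. For $K$ large, \eqref{errors} yields
\begin{equation}\label{sector}
\frac{dE_j}{dt}+\mathcal D_j^2\le CK^{-2}S^2+C_K\mathcal L^2.
\end{equation}

\medskip\noindent{\bf Step 5: summation.}
By Lemma \ref{regions}(1),
\[
\Pi Z=\sum_j\chi_jZ,\qquad
\Pi v=\sum_{\iota_j=1}\chi_jv+\overline{\sum_{\iota_j=-1}\chi_j\bar v}.
\]
The frequencies $|\xi|\le2K$ contribute at most $C_K\ell$ to $S$ and to
$E^{1/2}$. So for $K$ large, \eqref{corr1} and \eqref{corr2} imply
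\[
S^2\le C\sum_j\mathcal D_j^2+C_K\ell^2,\qquad
E\le C\sum_jE_j+C_K\ell^2,\qquad E_j\le CE.
\]
Sum \eqref{sector} over $j$, fix $K$ so large that the terms $CK^{-2}S^2$
are absorbed, and integrate in time. With $K$ fixed we have
$E\le C\mathcal E$, $\mathcal E\le C(E+\ell^2)$ and
$\mathcal S\le C(S+\ell)$. This proves \eqref{mainest}.
\end{proof}

We apply the theorem with a weight built from the solution itself. From now
on $s_0=\max(23,r+13)$.

\begin{proposition}\label{apriori}
Let $s\ge s_0$, $\frac12<\theta\le1$ and $B,T>0$. There are $\la_0$ and $C$
such that, if $\la\ge\la_0$, $T_1\le T$, and
$(u,N)\in C([0,T_1];\Sigma^s_\theta\times H^{s-1/2})$ solves \eqref{sys} with
\[
\|u_0\|_{\Sigma^s_\theta}+\|N_0\|_{Y^s_\e}\le B,\qquad
\sup_{[0,T_1]}\|u\|_{\Sigma^{s-4}_\theta}\le B,
\]
then $\|u\|_{\Sigma^s_\theta}+\|N\|_{Y^s_\e}\le C$ on $[0,T_1]$.
\end{proposition}

\begin{proof}
Constants here depend on $s,\theta,B,T$. By Lemma \ref{acoustic}, $N$ and
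$V$ are bounded in $H^{s-6}$. So $mN$ and $V$ are bounded in
$W^{s-8,\infty}$, and by the equation $\jb x^\theta\partial_tu$ is bounded in
$H^{s-8}$. Hence
\[
f=e^{-|x|^2}+\sum_{|\gamma|\le s-8}\Big(|\partial^\gamma u_0|
+\int_0^{T_1}|\partial^\gamma\partial_tu|\,dt\Big)
\]
satisfies $\|\jb x^\theta f\|\le C$, and $|\partial^\gamma u|\le f$ for
$|\gamma|\le s-8$. Let $\vr=\jb\cdot^{-4}*f$. The embedding
$W^{3,1}\subset L^\infty$ on unit balls gives
\begin{equation}\label{dom}
|\partial^\gamma u(t,x)|\le C\vr(x),\qquad|\gamma|\le s-11,\quad t\le T_1.
\end{equation}
Since $i\partial_tu=Qu+Vu$ and $r+2\le s-11$, \eqref{pump} holds for $p=u$.

For $|\gamma|=s$, the pair $(\partial^\gamma u,\partial^\gamma N)$ solves
\eqref{lin} with
\begin{gather*}
F=\kappa\partial^\gamma(|u|^2u)+\sum_{0\ne\gamma'\le\gamma}
\binom\gamma{\gamma'}\partial^{\gamma'}u\,\re(m\partial^{\gamma-\gamma'}N),\\
G=\partial^\gamma|u|^2-2\re(\bar u\,\partial^\gamma u).
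\end{gather*}
Let $\mathcal E$ and $\mathcal S^2$ now denote the sums over $|\gamma|=s$ of
the quantities in Theorem \ref{coupled}, and let
$\ell_0=\|u\|_{H^{s-2}}+\|N\|_{H^{s-2}}$. Then $\ell\le C\ell_0$ and
$\|u\|_{H^s}^2\le C(\mathcal E+\ell_0^2)$.

Each term of $G$ or $\nabla G$ has one factor with at most
$(s+1)/2\le s-11$ derivatives, and another with at most $s$. So \eqref{dom}
gives
\[
\|\vr^{-1/2}G\|_{H^1}\le C\|u\|_{H^s}.
\]
In $F$, the cubic term and the terms with $|\gamma'|\ge2$ are bounded in
$L^2$ by $C(\|u\|_{H^s}+\ell_0)$. Indeed, either $|\gamma'|\le s-6$ and the
derivative of $u$ is bounded, or $|\gamma-\gamma'|\le5$ and that of $mN$ is.
By \eqref{dom}, a term with $|\gamma'|=1$ is at most
$C\|\vr^{1/2}m\partial^{\gamma''}N\|$ with $|\gamma''|=s-1$. Split $N$ at a
frequency $K'$. The low part contributes $CK'\ell_0$. For the high part
write
\[
m\,\Pi_0(|\xi|/K')=\sum_ib_i\xi_i,\qquad
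b_i=m\,\Pi_0(|\xi|/K')\,\xi_i/|\xi|^2.
\]
In the calculus with $K=1$ we have $b_i\in K'^{-1/2}S^{-1/2}$. Therefore
\[
\|F\|\le CK'^{-1/2}\mathcal S+CK'(\|u\|_{H^s}+\ell_0).
\]
Since $N\in CH^{s-1/2}$, $F$ is bounded in $L^2$, so Theorem \ref{coupled}
shows that $\mathcal S\in L^2(0,T_1)$. Taking $K'$ large we absorb
$\mathcal S$ and find
\[
\mathcal E(t)\le C+C\ell_0(t)^2+C\int_0^t(\mathcal E+\ell_0^2)\,dt'.
\]
The usual product estimates give $\|\bar uQu\|_{H^{s-2}}\le C\|u\|_{H^s}$
and $\|\partial_tu\|_{H^{s-2}}\le C(\|u\|_{H^s}+\ell_0)$. With Lemma
\ref{acoustic} this yields
\[
\ell_0(t)^2\le C+C\int_0^t(\mathcal E+\ell_0^2)\,dt'.
\]
Gronwall's inequality now bounds $\mathcal E+\ell_0^2$, and hence
$\|u\|_{H^s}$, $\|N\|_{Y^s_\e}$ and $\|V\|_{H^{s-2}}$. The weighted norm is
then bounded by \eqref{weighted}.
\end{proof}

The section ends with an example showing that the amplification is real,
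and that a weight of order $1/2$ does not control it. For $\nu,k_*>0$,
$m_0\ne0$ and a real function $p(x)$, consider
\begin{equation}\label{model}
(\partial_\tau+2\nu\partial_1)\sA=\tfrac12m_0\,p\,\sB,\qquad
(\partial_\tau+\nu\partial_1)\sB=k_*m_0\,p\,\sA.
\end{equation}

\begin{proposition}\label{example}
For any $s$ and any $\eta,R>0$ there are real $p,\sA_0\in C_c^\infty(\R^d)$
and $\tau_*>0$ such that $\|\jb x^{1/2}p\|_{H^s}+\|\sA_0\|\le\eta$, and the
solution of \eqref{model} with data $(\sA_0,0)$ has $\|\sA(\tau_*)\|\ge R$.
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty((-2,2))$ be even, with $0\le\varphi\le1$ and
$\varphi=1$ on $[-1,1]$. For $l\ge2$ put
\begin{gather*}
p=p_1(x_1)\varphi(|x'|),\qquad
p_1=\frac{\eta'\varphi(2x_1/l)}{\jb{x_1}\log(1+\jb{x_1})},\\
\sA_0=\eta'l^{-1/2}\varphi(x_1/8l)\varphi(|x'|).
\end{gather*}
The two norms are at most $C\eta'$, uniformly in $l$, and we fix $\eta'$ so
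that their sum is at most $\eta$. On the other hand $\int p_1\to\infty$ as
$l\to\infty$.

Let $\Gamma=|m_0|\sqrt{k_*}/(2\nu)$ and
$X(x_1)=\Gamma\int_{-\infty}^{x_1}p_1$. For $|x'|\le1$ the system has the
stationary solution
\[
\eta'l^{-1/2}\big(\cosh X,\ 4\nu\Gamma m_0^{-1}\sinh X\big),
\]
which agrees with $(\sA_0,0)$ for $-8l\le x_1\le-l$. At time
$\tau_*=4l/\nu$, the domain of dependence of a point $x_1$ is
$[x_1-8l,x_1-4l]$. So the two solutions agree at that time for
$l\le x_1\le3l$ and $|x'|\le1$. Hence
$\|\sA(\tau_*)\|\ge\eta'\cosh(\Gamma\int p_1)$, which exceeds $R$ for large
$l$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{main}]
Take the solution given by Proposition \ref{local}. Let $T_1\le T$ be any
time up to which it exists and satisfies
$\|u-U\|_{\Sigma^{s-4}_\theta}\le1$. For $\la$ large, Proposition
\ref{apriori} with $B=2R+1$ gives the first bound in \eqref{mainbounds} on
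$[0,T_1]$, with a constant independent of $T_1$. Lemma \ref{acoustic} with
$k=s-2$ then gives
\[
\|m\widetilde N\|_{L^1([0,T_1];W^{s-4,\infty})}\le C\la^{-1/5}.
\]
The difference $u-U$ vanishes at $t=0$ and satisfies
\[
(i\partial_t-Q)(u-U)=(\mathcal K|u|^2)u-(\mathcal K|U|^2)U
+\re(m\widetilde N)u.
\]
By the properties of $\Sigma^{s-4}_\theta$ noted in Section 2,
\[
\|(u-U)(t)\|_{\Sigma^{s-4}_\theta}\le C\la^{-1/5}
+C\int_0^t\|u-U\|_{\Sigma^{s-4}_\theta}\,dt'.
\]
Gronwall's inequality gives the second bound in \eqref{mainbounds}. For
$\e_0$ small it is below $1/2$. The first bound allows the solution to be
continued, so by continuity we can take $T_1=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Set
\[
\nu=1-c,\quad k_*=\nu/|a_1|,\quad m_0=\alpha+\beta,\quad
\xi_*=\la k_*\mathbf e,\quad \Omega=\la^2k_*\nu.
\]
Then $-Q(\xi_*)=\la\om(\xi_*)=\Omega$, so \eqref{res} vanishes at $\xi_*$.
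Take $p,\sA_0,\tau_*$ from Proposition \ref{example}, with constants
$\eta_1,R_1$ to be chosen, and let
\[
u_0=p+\la^{-s}e^{-i\xi_*\cdot x}\sA_0,\qquad N_0=0.
\]
For large $\la$ we have $\|u_0\|_{\Sigma^s_{1/2}}\le C\eta_1$, with $C$
depending only on $s$ and $k_*$. We choose $\eta_1$ so that this is at most
$\eta$. The data are also bounded in $\Sigma^s_1$, independently of $\la$.
By Theorem \ref{main} and Remark \ref{dslocal}, for large $\la$ the solution
exists for $0\le\tau=\la t\le\tau_*$ and obeys \eqref{mainbounds}. In
particular $V$ is bounded in $L^\infty$, and
\begin{equation}\label{highV}
\|\mathbf 1_{|D|\ge k_*\la/4}V\|\le C\la^{1-s}.
\end{equation}
Also $\partial_tu$ is bounded in $H^2$, so $u\to p$ uniformly for
$\tau\le\tau_*$.

Let $\sigma\in C_c^\infty(\{|\xi|>k_*/2\})$, $0\le\sigma\le1$, equal $1$
near $k_*\mathbf e$. Let
$\mathcal Tf=e^{i\Omega t-i\xi_*\cdot x}\sigma(D/\la)f$. The functions of
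$(\tau,x)$
\[
\sA_\la=\la^s\mathcal T\bar u,\quad \sA'_\la=\la^s\mathcal Tu,\quad
\sB_\la=i\la^{s-1}\mathcal TN,\quad \sB'_\la=i\la^{s-1}\mathcal T\bar N
\]
are bounded in $L^\infty_\tau L^2_x$. At $\tau=0$ we have $\sA_\la\to\sA_0$
in $L^2$ and $\sB_\la=0$. Below, $o(1)$ and $O(1)$ refer to the pairing with
a fixed function of $x$ whose Fourier transform is in $C_c^\infty$,
uniformly for $\tau\le\tau_*$. Such a pairing sees only the frequencies
$\xi_*+O(1)$ of the function on which $\mathcal T$ acts.

Write $u=u^\flat+u^\sharp$, where $u^\flat$ has the frequencies
$|\xi|\le\la^{1/2}$. Then $u^\flat\to p$ and $u^\sharp\to0$ uniformly. We
have
\[
|u|^2=u^\flat\bar u+\bar u^\flat u-|u^\flat|^2+|u^\sharp|^2.
\]
The third term has no frequencies near $\xi_*$. The fourth is
$O(\|u^\sharp\|_{L^\infty})$ in $H^s$. Hence
\[
\la^s\mathcal T|u|^2=p(\sA_\la+\sA'_\la)+o(1).
\]
Next consider $V\bar u^\sharp$. The frequencies of $V$ above $k_*\la/4$
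contribute $O(\la^{1-s}\|u^\sharp\|_{L^\infty})$, by \eqref{highV}. The
lower ones must meet frequencies of $u$ of size $\la$, and contribute
$O(\la^{-s})$. In $V\bar u^\flat$ only the frequencies
$\xi_*+O(\la^{1/2})$ of $V$ matter. There $\kappa|u|^2$ is $O(\la^{-s})$ in
$L^2$, and $m(\pm\xi)=m(\pm\mathbf e)+O(\la^{-1/2})$. Hence
\[
i\la^{s-1}\mathcal T(V\bar u)
=\tfrac12p\big(m_0\sB_\la+m(-\mathbf e)\sB'_\la\big)+o(1).
\]
The same argument shows $\la^{s-1}\mathcal T(Vu)=O(1)$. Expanding $Q$ and
$\om$ at $\pm\xi_*$ in \eqref{sys}, we obtain
\begin{align*}
(\partial_\tau+2\nu\partial_1)\sA_\la
 &=\tfrac12p\big(m_0\sB_\la+m(-\mathbf e)\sB'_\la\big)+o(1),\\
(\partial_\tau+\nu\partial_1)\sB_\la&=k_*m_0\,p(\sA_\la+\sA'_\la)+o(1),\\
\partial_\tau\sA'_\la&=2i\la k_*\nu\,\sA'_\la+O(1),\\
\partial_\tau\sB'_\la&=2i\la k_*\,\sB'_\la+O(1).
\end{align*}
Dividing the last two equations by $\la$ shows that $\sA'_\la$ and
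$\sB'_\la$ tend weakly to zero in $L^2_{\tau,x}$. The first two show that
the pairings of $\sA_\la$ and $\sB_\la$ are Lipschitz in $\tau$, uniformly
in $\la$. So every sequence $\la\to\infty$ has a subsequence along which
$(\sA_\la,\sB_\la)$ converges weakly in $L^2_x$ at each $\tau\le\tau_*$. The
limit solves \eqref{model} with data $(\sA_0,0)$. That solution is unique,
so the whole family converges. Therefore
\[
R_1\le\|\sA(\tau_*)\|\le\liminf_{\la\to\infty}\|\sA_\la(\tau_*)\|
\le(2/k_*)^s\liminf_{\la\to\infty}\|\psi(\tau_*)\|_{H^s}.
\]
The choice $R_1=2(2/k_*)^sR$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} D. J. Benney, G. J. Roskes, \emph{Wave instabilities},
Stud. Appl. Math. \textbf{48} (1969), 377--385.

\bibitem{CIKS} J. Colliander, A. D. Ionescu, C. E. Kenig, G. Staffilani,
\emph{Weighted low-regularity solutions of the KP-I initial-value problem},
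Discrete Contin. Dyn. Syst. \textbf{20} (2008), 219--258.

\bibitem{CKS} J. Colliander, C. Kenig, G. Staffilani, \emph{Low regularity
solutions for the Kadomtsev-Petviashvili I equation}, Geom. Funct. Anal.
\textbf{13} (2003), 737--794.

\bibitem{DS} A. Davey, K. Stewartson, \emph{On three-dimensional packets of
surface waves}, Proc. Roy. Soc. London Ser. A \textbf{338} (1974), 101--110.

\bibitem{Do} S. Doi, \emph{On the Cauchy problem for Schr\"odinger type
equations and the regularity of solutions}, J. Math. Kyoto Univ. \textbf{34}
(1994), 319--328.

\bibitem{GS} J.-M. Ghidaglia, J.-C. Saut, \emph{On the initial value problem
for the Davey-Stewartson systems}, Nonlinearity \textbf{3} (1990), 475--506.

\bibitem{GV} J. Ginibre, G. Velo, \emph{Generalized Strichartz inequalities
for the wave equation}, J. Funct. Anal. \textbf{133} (1995), 50--68.

\bibitem{HPS} Z. Hani, F. Pusateri, J. Shatah, \emph{Scattering for the
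Zakharov system in 3 dimensions}, Comm. Math. Phys. \textbf{322} (2013),
731--753.

\bibitem{KRB} D. J. Kaup, A. Reiman, A. Bers, \emph{Space-time evolution of
nonlinear three-wave interactions I}, Rev. Modern Phys. \textbf{51} (1979),
275--309.

\bibitem{KPV} C. E. Kenig, G. Ponce, L. Vega, \emph{On the Zakharov and
Zakharov-Schulman systems}, J. Funct. Anal. \textbf{127} (1995), 204--234.

\bibitem{KPV98} C. E. Kenig, G. Ponce, L. Vega, \emph{Smoothing effects and
local existence theory for the generalized nonlinear Schr\"odinger
equations}, Invent. Math. \textbf{134} (1998), 489--545.

\bibitem{La} D. Lannes, \emph{The Water Waves Problem: Mathematical Analysis
and Asymptotics}, Amer. Math. Soc. (2013).

\bibitem{LT} Y. Lu, B. Texier, \emph{A stability criterion for
high-frequency oscillations}, M\'em. Soc. Math. Fr. \textbf{142} (2015).

\bibitem{LMS} H. Luong, N. J. Mauser, J.-C. Saut, \emph{On the Cauchy
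problem for the Zakharov-Rubenchik/Benney-Roskes system}, Commun. Pure Appl.
Anal. \textbf{17} (2018), 1573--1594.

\bibitem{MMT} J. Marzuola, J. Metcalfe, D. Tataru, \emph{Quasilinear
Schr\"odinger equations I: Small data and quadratic interactions}, Adv.
Math. \textbf{231} (2012), 1151--1172.

\bibitem{MN} N. Masmoudi, K. Nakanishi, \emph{Energy convergence for
singular limits of Zakharov type systems}, Invent. Math. \textbf{172}
(2008), 535--583.

\bibitem{Mi} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press
(1985).

\bibitem{Ob} C. Obrecht, \emph{Sur l'approximation modulationnelle du
probl\`eme des ondes de surface}, doctoral thesis, Universit\'e Paris-Sud
(2015).

\bibitem{OT} T. Ozawa, Y. Tsutsumi, \emph{The nonlinear Schr\"odinger limit
and the initial layer of the Zakharov equations}, Differential Integral
Equations \textbf{5} (1992), 721--745.

\bibitem{PS} G. Ponce, J.-C. Saut, \emph{Well-posedness for the
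Benney-Roskes/Zakharov-Rubenchik system}, Discrete Contin. Dyn. Syst.
\textbf{13} (2005), 811--825.

\bibitem{Sc} G. Schneider, \emph{Justification and failure of the nonlinear
Schr\"odinger equation in case of non-trivial quadratic resonances},
J. Differential Equations \textbf{216} (2005), 354--386.

\bibitem{SW} S. H. Schochet, M. I. Weinstein, \emph{The nonlinear
Schr\"odinger limit of the Zakharov equations governing Langmuir
turbulence}, Comm. Math. Phys. \textbf{106} (1986), 569--580.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear
Klein-Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985),
685--696.

\bibitem{ZR} V. E. Zakharov, A. M. Rubenchik, \emph{Nonlinear interaction of
high-frequency and low-frequency waves}, Prikl. Mekh. Tekhn. Fiz. (1972),
no. 5, 84--98.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc.
(2012).

\end{thebibliography}
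\end{document}
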